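\documentclass[a4paper,11pt,twoside]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\hx}{\hat\xi}

\title{On Ruin and Recreate in the Spin-Glass Picture of a Crisis:\\
An Exact Solution and a Maxwell Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The method {\it ruin and recreate} is solved exactly for spherical
spin glasses in a field, in the interior of the replica-symmetric phase. At
each step a random fraction $\rho$ of the spins is erased and redrawn from the
conditional Gibbs measure. The equilibrium correlation is proved to obey a
discrete mode-coupling equation, whose first step is selected by a
{\it Maxwell rule}. For the frozen $p$-spin glass this gives a sharp threshold
$\rho_c$. Above it the correlation relaxes in a bounded number of steps; below
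it the memory survives for exponentially many steps. Heating lowers $\rho_c$,
whereas a field raises it. The freezing temperature shifts as $h^2$, and not
as $h^{2/3}$.
\end{abstract}

\section{Introduction}

Krey \cite{Krey} compared the crisis of 2008 with the freezing of a spherical
$p$-spin glass. He drew a parallel with the van der Waals loop, named
{\it ruin and recreate} \cite{Schrimpf} among the remedies, and suggested a law
$h^{2/3}\propto T_f$ for the capital supplied by the state. These were
analogies, without derivations. They lead to a definite question: {\it how much
of a frozen system must be dissolved and rebuilt at a time before it moves
again?} We answer it for the spin glass. (The economic words are only a
dictionary.)

The state of the $N$ companies is a point of the sphere
$S_N=\{x\in\mathbb R^N:|x|^2=N\}$, and two states have the {\it overlap}
$R(x,y)=x\cdot y/N$. The Hamiltonian is the centered Gaussian polynomial with
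\[
\E\,H(x)H(y)=N\xi(R(x,y)),\qquad \xi(r)=\sum_{j=1}^p\gamma_j^2r^j,\qquad
p\ge2,\quad\gamma_p\ne0 .
\]
The Gibbs measure is $\mu(dx)=Z^{-1}e^{H(x)}dx$, where $dx$ is the uniform
probability. The {\it pure} model at temperature $T=1/\beta$, in a Gaussian
field of strength $h$, has $\xi(r)=\beta^2(r^p+h^2r)$ with $p\ge3$.

Fix $0<\rho<1$ and draw $x_0$ from $\mu$. In step $n$, a fresh uniformly random
set $B_n$ of $\lfloor\rho N\rfloor$ sites is {\it ruined}. It is then
{\it recreated}: $x_n$ is drawn from $\mu$, conditioned to agree with $x_{n-1}$
outside $B_n$. This chain is stationary and reversible. It is the
finite-temperature form of the method of \cite{Schrimpf} (compare \cite{RLNS}),
also known as uniform block dynamics.

Much is known about {\it local} motion. Its freezing was derived in
\cite{CHS}, and is described by the equation of mode-coupling theory
\cite{Goetze}. The limiting Langevin equations have been proved on bounded time
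intervals, in a field \cite{Zamfir} and from a Gibbs start \cite{DS}. Slow
mixing and shattering are proved in parts of the phase diagram \cite{BJ,AMS}.
The block updates solved in \cite{Dandi} use precomputed local fields, rather
than the conditional Gibbs measure. None of these results covers moves that
re-equilibrate a macroscopic part of the system and can jump over barriers.
Spectral independence does treat such moves \cite{CSV}, but as a sufficient
condition for fast mixing.

The closest works are two. Cammarota and Biroli \cite{CB} computed, by replicas,
the {\it static} transition of the $p$-spin glass with a fraction of its spins
pinned. At zero field our threshold lies on their line. Kang et al.\
\cite{Kang} found, for synthetic languages, that sufficiently large
forward--backward diffusion steps restore ergodicity. What is new here, to my
knowledge, is the exact solution of the iterated chain, its validity up to
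exponential times, and the resulting proof of a sharp dynamical threshold, all
in the presence of a field.

The scope is as follows. The start is in equilibrium, and ``relaxation'' refers
to the overlap, not to total variation. The recreation step is exact, and its
computational cost is not considered. The phase with broken replica symmetry
is not treated.

\section{More analogies}

Throughout we assume {\it strict replica symmetry}. This means, first, that
some $q_0\in[0,1)$ satisfies
\begin{equation}\label{RS1}
\xi'(q_0)=\frac{q_0}{(1-q_0)^2},\qquad (1-q_0)^2\xi''(q_0)<1 .
\end{equation}
The inequality is the de Almeida--Thouless condition \cite{AT,CS}. By
convexity of $\xi'$, we have $q_0=0$ exactly when $\gamma_1=0$. Put
\begin{gather*}
\hx(r)=\xi(r)-\xi(q_0)-\xi'(q_0)(r-q_0),\\
G(r)=\hx'(r)+\frac1{1-q_0}=1+\xi'(r)-q_0\xi'(q_0),\qquad P(r)=(1-r)G(r),\\
\Phi_\alpha(r)=\int_{q_0}^r\frac{P(s)-\alpha}{1-s}\,ds
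=\hx(r)+\frac{r-q_0}{1-q_0}+\alpha\log\frac{1-r}{1-q_0}.
\end{gather*}
The second part of the assumption is
\begin{equation}\label{RS2}
\Phi_1(r)<0\qquad\text{for }q_0<r<1 .
\end{equation}
Note that $P(q_0)=1$, $P'(q_0)<0$ and $P(1)=0$.

The van der Waals analogy now becomes exact. Read $-\log(1-r)$ as the
{\it volume}, $P$ as the {\it isotherm}, and the ruined fraction $\rho$ as the
{\it applied pressure}. Then $-\Phi_\rho$ is the Gibbs free energy.

Probabilities include the disorder. An event is called {\it rare} if its
probability is at most $e^{-\kappa N}$ for some $\kappa>0$ and all large $N$. We
write $X\approx Y$ if $\{|X-Y|>\epsilon\}$ is rare for every $\epsilon>0$. The
letter $A$ denotes constants independent of $N$.

\begin{theorem}\label{main}
Assume (\ref{RS1}) and (\ref{RS2}). Suppose that $\Phi_\rho$ has a unique
maximizer $q$ on $[q_0,1)$, and let $f$ be the largest solution of $P(f)=1$ in
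$[q_0,q]$. Put $C_0=1$ and $C_1=q$.

(a) The equations
\begin{equation}\label{rec}
\frac{C_{n-1}-C_n}{1-q}+\sum_{k=2}^nG(C_k)\,(C_{n-k}-C_{n-k+1})=1,\qquad n\ge2,
\end{equation}
determine successively unique numbers $C_n\in[-q,q]$, and
$R(x_0,x_n)\approx C_n$ for each $n$.

(b) $C_n$ decreases to $f$. If $P'(f)<0$, it does so exponentially fast.

(c) If $P'(f)<0$, then for every $\epsilon>0$ there is $\kappa>0$ such that,
for large $N$,
\[
\Pr\Big(\max_{n\le e^{\kappa N}}|R(x_0,x_n)-C_n|>\epsilon\Big)\le e^{-\kappa N}.
\]
\end{theorem}

Independent Gibbs samples have overlap $q_0$ (Lemma~\ref{one}). Thus $f=q_0$
means recovery, and $f>q_0$ means that the crisis persists.

We call the pure model {\it frozen} if $P>1$ somewhere in $(q_0,1)$. This is
the condition found for local dynamics in \cite{CHS}. At $h=0$, frozen and
strictly replica symmetric means $T_K<T<T_d$, where $T_K$ is the static
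transition temperature and $T_d^2=p(p-2)^{p-2}/(p-1)^{p-1}$.

\begin{theorem}\label{thr}
Let the pure model be frozen and satisfy (\ref{RS1}) and (\ref{RS2}). There is
exactly one $\rho_c\in(0,1)$ for which $P=\rho_c$ has three roots in $(q_0,1)$
whose outer two, $q_-<q_+$, obey the Maxwell rule
\begin{equation}\label{maxwell}
\int_{q_-}^{q_+}\frac{P(r)-\rho_c}{1-r}\,dr=0 .
\end{equation}
All parts of Theorem~\ref{main} apply for $\rho\ne\rho_c$.

If $\rho>\rho_c$, then $0\le C_n-q_0\le Ae^{-n/A}$, and $A$ stays bounded as
$\rho\downarrow\rho_c$.

If $\rho<\rho_c$, then $f>q_0$ is the largest root of $P=1$ in $(q_0,1)$.
Outside a rare event, the overlap with $x_0$ stays above $f-\epsilon$ for
$e^{\kappa N}$ steps.
\end{theorem}

So the relaxation time jumps from order one to exponential order, without any
critical slowing down as a warning.

\section{Non-ergodicity}

We first deduce part (b) of Theorem~\ref{main} from part (a). The maximum of
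$\Phi_\rho$ is interior, so
\begin{equation}\label{stat}
G(q)=\frac{\rho}{1-q},\qquad (1-q)^2\xi''(q)\le\rho .
\end{equation}
Write $d_n=C_{n-1}-C_n$ and $\Gamma(r)=r/(1-q)-(1-q)G(r)$. Then (\ref{rec})
reads
\begin{equation}\label{gam}
\Gamma(C_n)=c_n:=\frac{C_{n-1}}{1-q}+\sum_{k=2}^{n-1}G(C_k)d_{n+1-k}-1 .
\end{equation}
By (\ref{stat}), $\Gamma'\ge(1-\rho)/(1-q)>0$ on $[-q,q]$, which gives
uniqueness. Another form, valid for all $n\ge1$, is
\begin{equation}\label{mct}
\tau d_n+\sum_{k=1}^nG(C_k)d_{n+1-k}=1,\qquad \tau=\frac{1-\rho}{1-q}.
\end{equation}
This is an implicit difference scheme for G\"otze's equation, with time step
$1/\tau$. The plateau is found much as in the continuous theory \cite{GS}.

At fixed $H$, the transition operator $\mathcal K$ is an average of orthogonal
projections in $L^2(\mu)$, and it fixes constants. Hence $\E R(x_0,x_n)$ is
nonincreasing in $n$, and is at least the mean overlap of two independent
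samples. By part (a) and Lemma~\ref{one} below, $C_n$ decreases to some
$C_\infty\ge q_0$. Dominated convergence in (\ref{mct}) gives $P(C_\infty)=1$,
so $C_\infty\le f$.

Conversely, suppose $C_1,\dots,C_{n-1}\ge f$. Since $G$ increases on $[0,1]$
and $G(f)<1/(1-q)$,
\[
c_n\ge\frac{C_{n-1}}{1-q}+G(f)(q-C_{n-1})-1
\ge\frac f{1-q}+G(f)(q-f)-1=\Gamma(f).
\]
So $C_n\ge f$ by induction, and $C_\infty=f$.

For the rate, put $D_n=C_n-f$ and $M_n=G(C_n)-G(f)$. Equation (\ref{mct})
becomes
\[
\frac{D_n}{1-f}=\tau d_n+\sum_{k=1}^nM_kd_{n+1-k}.
\]
The condition $P'(f)<0$ says $(1-f)^2\xi''(f)<1$. Hence there are
$b<(1-f)^{-2}$ and $k_0$ with $M_k\le bD_k$ for $k\ge k_0$. For $1\le z\le2$
let $S=\sum_{n=1}^Lz^nD_n$. Summation by parts gives
$\sum_{j=1}^Lz^{j-1}d_j\le1-f+(z-1)S$, and therefore
\[
S\le(1-f)(A+bS)\big(1-f+(z-1)S\big),
\]
with $A$ independent of $L$. At $z=1$ this gives
$S\le S_*:=A(1-f)^2/(1-b(1-f)^2)$. The value $S=2S_*$ violates the inequality
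for $1\le z\le1+\eta$, with $\eta>0$ independent of $L$. By continuity in $z$,
we get $S<2S_*$ at $z=1+\eta$. Thus $D_n\le2S_*(1+\eta)^{-n}$. \qed

\section{Replica symmetry}

Three standard facts will be used.

{\it (F1) The Crisanti--Sommers formula} \cite{CS,Talagrand,Chen}. For a
spherical model whose covariance $\zeta$ is a polynomial with nonnegative
coefficients, the limiting free energy per spin is at most
\[
\frac12\Big[\zeta(1)-\zeta(u)+\frac u{1-u}+\log(1-u)\Big],\qquad 0\le u<1 .
\]
Equality holds if $\zeta'(u)=u/(1-u)^2$ and, for all $u\le s<1$,
\[
\zeta(s)-\zeta(u)-\zeta'(u)(s-u)+\frac{s-u}{1-u}+\log\frac{1-s}{1-u}\le0 .
\]
This is the optimality criterion of \cite{Talagrand} for a point mass at $u$.
(Its part on $[0,u]$ follows from convexity of $\zeta'$.)

{\it (F2) Regularity.} Outside a rare event, $|H|\le AN$ and
$|\nabla H|\le A\sqrt N$ on the ball of radius $2\sqrt N$. Free energies and
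maxima, divided by $N$, are $\approx$ their means, by Gaussian concentration.
Changing a covariance by $\eta N$ changes the mean free energy by at most
$\eta N$. Consequently, an integral over a family of subspheres (``slices'')
can be evaluated to precision $e^{\epsilon N}$ on a finite net of slices.
Slices of small radius are negligible.

{\it (F3) Random blocks.} Let $x_B$ be $x$ with its coordinates outside $B$ set
to zero, and let $R_B(x,y)=R(x_B,y)$. Suppose $(x,y)$ is independent of the
random block $B$, and each of $x,y$ is uniform on a centered sphere of radius
at most $\sqrt N$. Then $R_B(x,y)\approx\rho R(x,y)$. Indeed, by Cram\'er's
bound, coordinates above a large constant carry at most $\epsilon N$ of the
squared norm, outside a rare event. Hoeffding's inequality handles the others.
A Gibbs sample, averaged over the disorder, is uniform by rotation invariance.

\medskip
The field is removed by passing to a band, as in \cite{Subag}. Let $m$ maximize
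$H$ on the sphere $R(m,m)=q_0$; without a field, $m=0$. On the hyperplane
$R(u,m)=q_0$ put
\[
\tilde H(u)=H(u)-H(m)-\nabla H(m)\cdot(u-m).
\]
Since $\nabla H(m)=\lambda m$ for some $\lambda$, the last term vanishes. For a
{\it deterministic} $m$, the field $\tilde H$ would be independent of
$\nabla H(m)$, with covariance $N\hx(R)$. Let $\Sigma$ be the intersection of
the hyperplane with $S_N$, and let $\hat x$ be the point of $\Sigma$ nearest
to $x$.

In the {\it planted law}, $m$ is uniform on its sphere and $\hat x_0$ is uniform
on $\Sigma$. Given these, $\tilde H$ is Gaussian with covariance $N\hx(R)$ and
mean $N\hx(R(\cdot,\hat x_0))$. The idea of transferring rare events from a
planted law is due to \cite{ACO}.

\begin{lemma}\label{plant}
We have $R(x_0,m)\approx q_0$. An event concerning $(m,\hat x_0,\tilde H)$ and
an independent block is rare if it is rare under the planted law.
\end{lemma}

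\begin{proof}
Steps 1 and 2 are needed only when $q_0>0$.

{\it Step 1: conditioning on $m$.} This is the Kac--Rice computation of
topological triviality \cite{Fyodorov,BCNS}. Put $z=1/(1-q_0)$ and
$s=\xi''(q_0)$, so that $s<z^2$. At a fixed $m$, the tangential derivatives
have variance $\xi'(q_0)=q_0z^2$, and $\lambda$ has variance $(z^2+s)/N$. The
spherical Hessian is $M-\lambda$, where $M$ is an independent GOE matrix. Its
limiting spectral law $\omega$ is the semicircle of variance $s$. Uniformly for
bounded $\lambda$,
\[
\E\det(M-\lambda)^2\le\exp\Big(2N\!\int\log|\lambda-t|\,\omega(dt)+o(N)\Big).
\]
(Replace $\log|t|$ by the Lipschitz function $\frac12\log(t^2+\eta^2)$, use
Gaussian concentration and Wigner's law, and let $\eta\to0$.)

Let $\Pr_\lambda$ be the law with $m$ uniform and $H$ conditioned on
$\nabla H(m)=\lambda m$. The Kac--Rice formula and Cauchy--Schwarz give, for an
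event $\mathcal B$ concerning $(m,H)$,
\begin{gather*}
\Pr(\mathcal B,\ |\lambda|\le A)\le e^{o(N)}\int_{-A}^Ae^{N\Theta(\lambda)}
\,{\Pr}_\lambda(\mathcal B,\ M\le\lambda)^{1/2}\,d\lambda,\\
\Theta(\lambda)=\frac12-\log z-\frac{\lambda^2}{2(z^2+s)}
+\int\log|\lambda-t|\,\omega(dt).
\end{gather*}
The last integral has derivative $\lambda/(2s)$ on $[0,2\sqrt s]$. At
$\lambda=y+s/y$ with $y\ge\sqrt s$, it equals $\log y+s/(2y^2)$ and has
derivative $1/y$. Hence the even function $\Theta$ has maximum $0$, attained
only at $\pm\lambda_*$, where $\lambda_*=z+s/z$. For $\lambda\le0$ the event
$M\le\lambda$ has probability at most $2^{1-N}$, as the diagonal entries show.

Therefore $\mathcal B$ is rare if it is rare under $\Pr_\lambda$, uniformly for
$\lambda$ near $\lambda_*$. In particular, for rare events concerning
$(m,\tilde H)$, we may take $m$ uniform and $\tilde H$ centered with covariance
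$N\hx(R)$.

{\it Step 2: the band carries the Gibbs measure.} By (\ref{RS1}), (\ref{RS2})
and (F1),
\[
\frac1N\log Z\approx F_0:=\frac12\big[\xi(1)-\xi(q_0)+k+\log(1-q_0)\big],
\qquad k=\frac{q_0}{1-q_0}.
\]
Consider the slice $R(x,m)=q_0\vartheta$ of $S_N$. Put $b=q_0\vartheta^2$ and
\[
g=g(\vartheta)=\frac{\xi'(q_0\vartheta)}{\xi'(q_0)}=\sum_{j\ge0}w_j\vartheta^j .
\]
Here $w_j\ge0$ and $\sum w_j=1$, while $\sum jw_j=(1-q_0)^2\xi''(q_0)<1$.

By Gaussian regression, under $\Pr_{\lambda_*}$ the field on the slice has mean
$Nk\vartheta g$. Its covariance is $N[\xi(R)-\xi'(q_0)g^2R]$ plus a constant,
where $R=b+(1-b)t$ and $t$ is the cosine within the slice. This is again a
spherical model. The slice has volume exponent $\frac12\log(1-b)$. By (F1), its
contribution $F(\vartheta)$ to the free energy obeys, for every $U\in[b,1)$,
\[
2F(\vartheta)\le2k\vartheta g+\xi(1)-\xi(U)-\xi'(q_0)g^2(1-U)
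+\frac{U-b}{1-U}+\log(1-U).
\]
If $|\vartheta|\le1$, take $U=q_0$. This gives
$2(F-F_0)\le-k(g-\vartheta)^2$, which is negative for $\vartheta\ne1$ because
$|g-1|<|\vartheta-1|$.

If $|\vartheta|>1$, take $U=b$, and put $d=k(\vartheta^2-1)$. This gives
\begin{equation}\label{far}
2(F-F_0)\le-k(g-\vartheta)^2+kd\,(g^2-1)-2\hx(b)+\Phi_1(b).
\end{equation}
Now $\hx(b)=k^2\int_1^{\vartheta^2}(g(t)-1)\,dt$, so
\begin{align*}
\frac{2\hx(b)}{kd}
&=2(g-1)+\sum_{j\ge1}\frac{w_j}{j+1}\sum_{i=0}^j(\vartheta^i-\vartheta^{j-i})^2\\
&\ge2(g-1)+\sum_{j\ge1}\frac{w_j}j(\vartheta^j-1)^2\ \ge\ 2(g-1)+(g-1)^2=g^2-1 .
\end{align*}
The first inequality keeps only $i=0$ and $i=j$. The second is Cauchy--Schwarz
with $\sum jw_j<1$. Hence (\ref{far}) is at most $\Phi_1(b)<0$.

These bounds are continuous in $\vartheta$. The conditional mean is linear in
$\lambda$, and the conditional covariance does not depend on $\lambda$. So
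Step 1 and (F2) give $R(x_0,m)\approx q_0$.

{\it Step 3: planting.} Let $\mathcal A$ have planted probability at most
$e^{-\kappa N}$. With $du$ the uniform probability on $\Sigma$, put
\[
Y=\int_\Sigma1_{\mathcal A}(m,u,\tilde H)\,e^{\tilde H(u)-N\hx(1)/2}\,du .
\]
When $\tilde H$ is centered, $\E Y$ is the planted probability of $\mathcal A$,
so $\{Y>e^{-\kappa N/2}\}$ is rare. Also, (F1) with $u=0$ and (\ref{RS2}) give
$N^{-1}\log\int_\Sigma e^{\tilde H}du\approx\hx(1)/2$. Both statements transfer
to the true law by Step 1.

On the slab $|R(x,m)-q_0|\le\eta$ we have $|H(x)-H(\hat x)|\le A\eta N$. Thus,
outside a rare event, the part of the slab where $\mathcal A$ holds has Gibbs
weight at most $e^{(2A+1)\eta N-\kappa N/2}$. Take $\eta$ small, and use Step 2
for the complement of the slab.
\end{proof}

\begin{lemma}\label{one}
We have $R(x_0,x_1)\approx q$. If $x'$ is a Gibbs sample drawn independently
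given $H$, then $R(x_0,x')\approx q_0$.
\end{lemma}

\begin{proof}
We treat both cases together. The block $B$ has relative size $\alpha=\rho$ or
$\alpha=1$, and in the second case $q$ stands for $q_0$. Cut the set
$\{x\in S_N:x=x_0\text{ outside }B\}$ into slices by fixing $R(x,m)$ and
$R(x,x_0)$. The new point is itself a Gibbs sample, so by Lemma~\ref{plant}
only slices with $R(x,m)$ near $q_0$ matter.

Put $\ell=\alpha(1-q_0)$ and $r(\theta)=1-\ell(1-\theta)$ for $|\theta|<1$. By
(F3), up to vanishing errors, the slice with overlaps $q_0$ and $r(\theta)$ has
center $x_0-(1-\theta)(x_0-m)_B$ and squared radius $N\ell(1-\theta^2)$. Its
dimension is $\alpha N+O(1)$, and its volume exponent is
$\frac\alpha2\log(1-\theta^2)$ plus a constant. By (F2) we may replace $x_0$ by
$\hat x_0$ and shift the slice into the hyperplane. By Lemma~\ref{plant} we may
then use the planted law.

On the slice, $\tilde H$ has mean $N\hx(r(\theta))$. Its centered part is a
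spherical model with
\[
\zeta(t)=\alpha^{-1}\hx\big(1-\ell(1-\theta^2)(1-t)\big).
\]
Apply (F1) with $u=|\theta|/(1+|\theta|)$, for which the argument of $\hx$ is
$r(|\theta|)$. The exponent of the slice, volume included, is at most
\[
\hx(r(\theta))+\tfrac12\big[\hx(1)-\hx(r(|\theta|))\big]
+\tfrac\alpha2\big[|\theta|+\log(1-|\theta|)\big]+\text{const}.
\]
Up to a constant independent of $\theta$, this equals
\begin{equation}\label{slice}
\tfrac12\Phi_\alpha(r(|\theta|))-\big[\hx(r(|\theta|))-\hx(r(\theta))\big].
\end{equation}
The bracket is nonnegative, because $\hx$ has nonnegative coefficients in
powers of $r-q_0$. It is positive when $\theta<0$ and $\alpha<1$. Moreover,
for $\alpha<1$ we have $\Phi_\alpha'>0$ on $[q_0,r(0)]$, so $q>r(0)$. In both
cases, then, (\ref{slice}) has a unique maximizer $\theta\ge0$, given by
$r(\theta)=q$.

At this $\theta$ the bound is attained. Indeed, $\Phi_\alpha'(q)=0$ gives
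$\zeta'(u)=\theta(1+\theta)=u/(1-u)^2$. The second condition in (F1) becomes
$\alpha^{-1}[\Phi_\alpha(r)-\Phi_\alpha(q)]\le0$ for $r\ge q$, which holds. By
(F2), slices with $|r(\theta)-q|>\epsilon$ have exponentially small relative
weight.
\end{proof}

\section{Ways out of the crisis}

The dynamics needs two elementary tools. The first says that a measure with
concentrated overlap may be replaced by its barycenter. The second follows the
idea of Stein's method for concentration \cite{Chatterjee}.

\begin{lemma}\label{pure}
Let $\nu$ be a probability on $S_N$ with barycenter $b$. Suppose
$\nu^{\otimes2}(|R-t|>\epsilon)\le\delta^3$, where $|t|\le1$ and
$0<\delta\le\min(\epsilon,1)$. Then $|R(b,b)-t|\le3\epsilon$, and
\[
\nu\big(|R(v,x-b)|>4\sqrt\epsilon\big)\le2\delta\qquad
\text{whenever }|v|^2\le N .
\]
\end{lemma}

\begin{proof}
Let $b'$ be the barycenter of a set of measure greater than $\delta$. Each of
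$R(b,b)$, $R(b,b')$ and $R(b',b')$ is within $\epsilon+2\delta$ of $t$. Hence
$|b-b'|^2\le12\epsilon N$. So neither of the sets
$\{\pm R(v,x-b)>4\sqrt\epsilon\}$ can have measure greater than $\delta$.
\end{proof}

\begin{lemma}\label{stein}
Let $|Y|\le A$ and $Y\approx0$. Suppose that, for $|\theta|\le2$,
\[
\Lambda(\theta):=\E e^{\theta NX}\le e^{A|\theta|N},\qquad
\big|\E[(X-Y)e^{\theta NX}]\big|\le A|\theta|\Lambda(\theta).
\]
Then $X\approx0$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. By Cauchy--Schwarz, the event $|Y|>\epsilon$ contributes at
most $A\Pr(|Y|>\epsilon)^{1/2}e^{A|\theta|N}$ to $\E[Ye^{\theta NX}]$. So there
is $\theta_0>0$ such that $|\Lambda'|\le2\epsilon N\Lambda+1$ on
$[-\theta_0,\theta_0]$ for large $N$. Hence
$\Lambda(\pm\theta_0)\le2e^{2\epsilon\theta_0N}$, and Markov's inequality gives
$\Pr(|X|>3\epsilon)\le4e^{-\epsilon\theta_0N}$.
\end{proof}

Let $\nu_k$ be the conditional Gibbs measure used in step $k$, with barycenter
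$b_k$ and partition function $Z_k$. Let $x_k'$ be an additional sample from
$\nu_k$, and $x'$ an additional sample from $\mu$. Condition on $H$ and on all
blocks. Given $x_0,\dots,x_{k-1}$, the point $x_k$ has law $\nu_k$. By
reversibility, $x_{k-1}$ has law $\nu_k$ given $x_k,x_{k+1},\dots$.
Lemmas~\ref{one} and~\ref{pure}, with $\delta$ exponentially small, therefore
give $R(b_k,b_k)\approx q$ and, for $|v|^2\le N$,
\begin{align}
R(v,x_k')&\approx R(v,b_k)\approx R(v,x_k)
&&\text{if $v$ is determined by }x_0,\dots,x_{k-1},\label{fw}\\
R(v,x_k')&\approx R(v,b_k)\approx R(v,x_{k-1})
&&\text{if $v$ is determined by }x_k,x_{k+1},\dots.\label{bw}
\end{align}
Here $v$ may also depend on $H$ and on the blocks.

Relative to the chain with $H=0$, the path $(x_0,\dots,x_n)$ has density
$Z^{-1}e^{H(x_0)}\prod_{k=1}^nZ_k^{-1}e^{H(x_k)}$. Let $J$ be a linear
functional of $H$ that depends on the path, and let $N\psi(u)$ be its
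covariance with $H(u)$ at a fixed path. For a bounded function $F$ of the path,
Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[FJ/N]=\E[F\Psi],\qquad
\Psi=\sum_{k=0}^n\psi(x_k)-\sum_{k=1}^n\psi(x_k')-\psi(x').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The case $n=1$ is Lemma~\ref{one}. Let $n\ge2$. By induction and stationarity,
$R(x_j,x_k)\approx C_{|j-k|}$ for $|j-k|<n$. Put
\[
B=B_n,\qquad r=R(x_0,x_n),\qquad \sigma=R_B(x_n,x_n),\qquad y=R_B(x_0,x_n).
\]
The points $x_0,\dots,x_{n-1}$ are independent of $B$, and $x_n=x_{n-1}$ outside
$B$. So (F3) gives $\sigma\approx\rho$ and $y\approx r-(1-\rho)C_{n-1}$.

The vector field $v=\sigma(x_0)_B-y(x_n)_B$ is tangent to the sphere on which
$x_n$ is redrawn, and its divergence there is $-(|B|-1)y$. Let
$X=\Gamma(r)-c_n$, with $c_n$ from (\ref{gam}), and let $F=e^{\theta NX}$.
Integrate by parts on this sphere, and then apply (\ref{ibp}) to
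$J=v\cdot\nabla H(x_n)$. Since $|v\cdot\nabla F|\le A|\theta|NF$, we obtain
\begin{equation}\label{W}
|\E[FW]|\le A|\theta|\,\E F,\qquad W=\Psi-\frac{|B|-1}N\,y ,
\end{equation}
where $\Psi$ is built from
\[
\psi(u)=\xi'(R(x_n,u))\,\big[\sigma R_B(u,x_0)-yR_B(u,x_n)\big].
\]

We evaluate $\Psi$. First, $\psi(x_n)=0$. Next, (\ref{bw}) for the vectors
$x_n$ and $(x_n)_B$, together with (\ref{fw}) for $(x_0)_B$, gives
\[
\psi(x_{k-1})-\psi(x_k')\approx\rho\,\xi'(R(x_{k-1},x_n))
\big[R_B(x_0,x_{k-1})-R_B(x_0,x_k)\big].
\]
The bracket is $\approx\rho d_k$ for $k<n$, by (F3). For $k=n$ it equals
$R(x_0,x_{n-1})-r\approx C_{n-1}-r$. Finally, each of the pairs $(x',x_0)$ and
$(x',x_n)$ consists of two independent Gibbs samples and is independent of $B$.
Hence $\psi(x')\approx\rho q_0\xi'(q_0)(\rho-y)$.

Collect the terms, using $G=1+\xi'-q_0\xi'(q_0)$ and
$\sum_{k<n}d_k=1-C_{n-1}$:
\[
W\approx\rho\,G(q)(C_{n-1}-r)
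+\rho^2\Big[G(r)(1-q)+\sum_{k=2}^{n-1}G(C_{n+1-k})d_k-1\Big]=-\rho^2X .
\]
The last equality uses (\ref{stat}). By (\ref{W}), Lemma~\ref{stein} applies
with $Y=X+W/\rho^2$. Thus $\Gamma(r)\approx c_n$.

By (\ref{fw}) and (\ref{bw}), $r\approx R(x_0,b_n)\approx R(b_1,b_n)$. So
$\{|r|>q+\epsilon\}$ is rare for every $\epsilon>0$. Since $\Gamma$ is
continuous and strictly increasing on $[-q,q]$, equation (\ref{gam}) has a
solution $C_n$ in that interval, and $r\approx C_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
A single step is macroscopic and might cross a barrier. We therefore follow the
averages $\bar x_n=L^{-1}\sum_{j=0}^{L-1}x_{n+j}$, with $L$ large but fixed.
They move slowly: $|\bar x_{n+1}-\bar x_n|\le2\sqrt N/L$.

{\it Their energy.} For $0\le k<L$ we have
$R(\bar x_0,x_k)\approx a_k:=L^{-1}\sum_{j=0}^{L-1}C_{|j-k|}$. By (\ref{fw})
and (\ref{bw}), $R(\bar x_0,x_k')\approx a_k-(1-C_{L-k})/L$ for $1\le k<L$.
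Apply (\ref{ibp}) to $J=H(\bar x_0)$, for which $\psi(u)=\xi(R(\bar x_0,u))$.
Then
\[
\Psi\approx e_L:=\xi(a_0)+\sum_{k=1}^{L-1}
\Big[\xi(a_k)-\xi\Big(a_k-\frac{1-C_{L-k}}L\Big)\Big]-\xi(q_0).
\]
Taking $F=e^{\theta J}$ in (\ref{ibp}) only adds
$\theta\,\xi(R(\bar x_0,\bar x_0))$ to $\Psi$. The exponential moment required
in Lemma~\ref{stein} follows from Gaussian concentration of $\sup|H|$ on the
ball. Hence $H(\bar x_0)/N\approx e_L$. The case $L=1$ gives
$H(x_0)/N\approx\xi(1)-\xi(q_0)$. As $L\to\infty$, we have $a_k\to f$ uniformly
in $k$, so $e_L\to\xi(f)+(1-f)\xi'(f)-\xi(q_0)$.

Now use stationarity and a union bound. For every $\eta>0$ and every large $L$
there is $\kappa>0$ such that, outside a rare event, all $n\le e^{\kappa N}$
satisfy
\begin{equation}\label{win}
|R(\bar x_n,\bar x_n)-f|\le\eta,\quad|R(\bar x_n,m)-q_0|\le\eta,\quad
\Big|\frac{H(\bar x_n)-H(x_0)}N-\mathcal E_*\Big|\le\eta,
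\end{equation}
where $\mathcal E_*=\hx(f)+(1-f)\hx'(f)-\hx(1)$. Also
$|R(x_0,\bar x_0)-f|\le\eta$.

{\it The barrier.} If $f=q_0$, then (\ref{win}) gives
$|\bar x_n-m|^2\le3\eta N$, so $R(x_0,\bar x_n)$ stays close to $q_0$. Suppose
now that $f>q_0$. For $r$ near $f$, consider the sphere
\[
\mathcal S_r=\{u:\ R(u,u)=f,\ R(u,m)=q_0,\ R(u,\hat x_0)=r\}.
\]
Its squared radius is $Ns(r)$, where $s(r)=f-q_0-(r-q_0)^2/(1-q_0)$. Under the
planted law, $\tilde H$ has mean $N\hx(r)$ on $\mathcal S_r$, and its increments
there have variance at most $\hx'(f)|u-u'|^2$. Also
$\tilde H(\hat x_0)/N\approx\hx(1)$. Use the Sudakov--Fernique inequality, (F2)
and Lemma~\ref{plant}. Outside a rare event they give
\[
\max_{u\in\mathcal S_r}\frac{H(u)-H(x_0)}N\le\mathcal E(r)+\eta,\qquad
\mathcal E(r)=\hx(r)-\hx(1)+\sqrt{\hx'(f)\,s(r)} .
\]
The equation $P(f)=1$ says $\hx'(f)=(f-q_0)/[(1-f)(1-q_0)]$. Substituting, we
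find
\[
\mathcal E(f)=\mathcal E_*,\qquad\mathcal E'(f)=0,\qquad
\mathcal E''(f)=\xi''(f)-(1-f)^{-2}<0 .
\]
So $\mathcal E(f\pm\delta)<\mathcal E_*$ for every small $\delta>0$. Fix such a
$\delta$, then take $\eta$ small and $L$ large. Suppose $R(x_0,\bar x_n)$ leaves
$(f-\delta,f+\delta)$ before time $e^{\kappa N}$. At the first exit,
$\bar x_n$ lies within a small multiple of $\sqrt N$ of $\mathcal S_{f+\delta}$
or $\mathcal S_{f-\delta}$. By (F2), this contradicts the energy estimate in
(\ref{win}).

{\it Removing the average.} Fix $\epsilon'>0$, and take $L$ so large that also
$C_L-f<\epsilon'/2$. For $n\ge L$ put
$\nu=L^{-1}\sum_{k=L}^{2L-1}\mathcal K^k(x_{n-L},\cdot)$. By reversibility, the
overlap of two samples from $\nu$ is distributed as a mixture of the variables
$R(x_0,x_{k+k'})$. By part (a) it is within $\epsilon'$ of $f$, outside a rare
event.

Given the past up to time $n-L$, each of $x_n,\dots,x_{n+L-1}$ has a law
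bounded by $L\nu$. Lemma~\ref{pure} with $v=x_0$ therefore gives
$|R(x_0,x_n)-R(x_0,\bar x_n)|\le8\sqrt{\epsilon'}$, outside an event that is
rare uniformly in $n$. Take a union bound, decreasing $\kappa$ if necessary.
Part (a) covers $n<L$. Since $\delta$ and $\epsilon'$ can be arbitrarily small,
(c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr}]
For the pure model,
$P''(r)=\beta^2p(p-1)r^{p-3}(p-2-pr)$ changes sign once. Since $P'(q_0)<0$ and
the model is frozen, $P$ first falls, then rises, then falls again. It crosses
the level $1$ at exactly two points $r_1<r_2$ of $(q_0,1)$, and $P'(r_2)<0$.
Put
\[
\Delta(\rho)=\max_{[r_1,1)}\Phi_\rho-\max_{[q_0,r_1]}\Phi_\rho .
\]
For $\rho<1$, the first maximum is attained only at the root of $P=\rho$ beyond
$r_2$. Since $\partial_\rho\Phi_\rho(r)$ strictly decreases in $r$, the
continuous function $\Delta$ strictly decreases in $\rho$. It is positive for
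small $\rho$, and $\Delta(1)<0$ by (\ref{RS2}). So it has a unique zero
$\rho_c$.

When $\Delta\le0$, the second maximum cannot lie at $r_1$. It then lies at the
first root of $P=\rho$, where $P'<0$. Hence $\Delta=0$ is equivalent to
(\ref{maxwell}). For $\rho<\rho_c$ we get $q>r_2$ and $f=r_2$. For
$\rho>\rho_c$ we get $q<r_1$ and $f=q_0$. In both cases $q$ is unique and
$P'(f)<0$.

As $\rho\downarrow\rho_c$, we have $q\to q_-$. By (\ref{gam}), the $C_n$
converge termwise to a nonincreasing solution of (\ref{mct}). The limit of this
solution is a root of $P=1$ in $[q_0,q_-]$, so it is $q_0$. Hence the index
$k_0$ of Section~3 can be chosen uniformly, and so can the constants in the
exponential bound.
\end{proof}

Two examples at $h=0$ show how drastic the remedy must be.

For $p=3$, frozen means $\beta^2>4/3$, and then $r_1<1/2$. On $[0,1/2]$ we have
$P(r)\ge(1-r)(1+4r^2)\ge25/27$. Hence $\rho_c=P(q_-)\ge25/27$. Even just below
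$T_d$, more than 92 percent of the system must be ruined at once.

For $p\gg1$, the case emphasized in \cite{Krey}, let $\beta^2=t\log p$ with
$t>0$ fixed. Then $P(1-1/p)>\beta^2/e>1$, so the model is frozen and
$1-r_1>1/p$. The equation $p\beta^2r_1^{p-2}(1-r_1)=1$ gives
\[
\beta^2r_1^p\le1,\qquad 1-r_1\le\frac{\log(p\beta^2)}{p-2}.
\]
So the maximum of $\Phi_\rho$ on $[0,r_1]$ lies in $[0,2]$. On $[r_1,1)$ it is
at most $\beta^2+1+\rho\log(1-r_1)$, and at least the value at
$r=1-1/(p\log p)$. Hence $\Delta(\rho)=(t-\rho)\log p+o(\log p)$. Taking
$\rho=1$ shows that $T_K^{-2}\sim\log p$. For $t<1$ we conclude that
\[
\lim_{p\to\infty}\rho_c=t=\lim_{p\to\infty}(T_K/T)^2 .
\]

\section{Countermeasures and the de Almeida--Thouless line}

In the dictionary of \cite{Krey}, deficit spending raises $T$, and capital from
the state is the field $h$. Their effects can now be compared.

\begin{theorem}
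Under the assumptions of Theorem~\ref{thr},
\[
\frac{\partial\rho_c}{\partial T}<0,\qquad
\frac{\partial\rho_c}{\partial(h^2)}>0 .
\]
Fix $T_0\in(T_K,T_d)$ and $\rho=\rho_c(T_0,0)$. For small $h$, the method with
this $\rho$ freezes at the temperature
\begin{equation}\label{shift}
T_f(h)=T_0\Big[1+\frac{q_+-q_-}{2(q_+^p-q_-^p)}\,h^2+O(h^4)\Big],
\end{equation}
where $q_\pm$ are taken at $(T_0,0)$.
\end{theorem}

\begin{proof}
The assumptions are open conditions on $(\beta^2,h^2)$. By (\ref{RS1}), both
\[
\lambda_{\rm AT}=\frac1{(1-q_0)^2}-\xi''(q_0)\qquad\text{and}\qquad
\lambda_{\rm L}=\frac{1+q_0}{(1-q_0)^3}-\xi''(q_0)
\]
are positive. The implicit function theorem makes $q_0$, $q_\pm$ and $\rho_c$
analytic in $(\beta^2,h^2)$, with
\[
\lambda_{\rm L}\,dq_0=(pq_0^{p-1}+h^2)\,d(\beta^2)+\beta^2\,d(h^2).
\]
At fixed $r$, we have
$dG(r)=p(r^{p-1}-q_0^{p-1})\,d(\beta^2)+\lambda_{\rm AT}\,dq_0$. The integrand
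of (\ref{maxwell}) vanishes at both endpoints, so
\[
\log\frac{1-q_-}{1-q_+}\;d\rho_c=\int_{q_-}^{q_+}dG(r)\,dr .
\]
Both signs follow, since $q_->q_0$. At $h=0$ we have $q_0=0$ and
$\lambda_{\rm AT}=\lambda_{\rm L}=1$. The right side is then
$(q_+^p-q_-^p)\,d(\beta^2)+\beta^2(q_+-q_-)\,d(h^2)$. Setting it to zero gives
(\ref{shift}).
\end{proof}

Thus heating always helps in this phase, while the field makes recovery
{\it harder}. The de Almeida--Thouless eigenvalue $\lambda_{\rm AT}$ does
enter, but as the positive factor that fixes the sign of this adverse effect.
A similar rise of the freezing temperature in a weak field was predicted for
local dynamics in \cite{CHS}. The exponent $2/3$ belongs to the
Sherrington--Kirkpatrick model \cite{AT}, where the de Almeida--Thouless line
is now proved to be the phase boundary \cite{Lopatto}. For the spherical
$p$-spin glass under ruin and recreate, the law is (\ref{shift}).

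\begin{thebibliography}{99}\small
\bibitem{Krey} U.~Krey, On the financial crisis 2008 from a physicist's
viewpoint: a spin-glass interpretation, arXiv preprint (December 2008).
\bibitem{Schrimpf} G.~Schrimpf, J.~Schneider, H.~Stamm-Wilbrandt, G.~Dueck,
J.~Comput.\ Phys.\ {\bf159} (2000) 139.
\bibitem{RLNS} G.~Vivier-Ardisson, L.~Demonet, A.~Parmentier, M.~Blondel,
Regularized large neighborhood search, arXiv:2606.02294.
\bibitem{CHS} A.~Crisanti, H.~Horner, H.-J.~Sommers, Z.~Phys.\ B {\bf92} (1993)
257.
\bibitem{Goetze} W.~G\"otze, {\it Complex Dynamics of Glass-Forming Liquids},
Oxford University Press (2009).
\bibitem{Zamfir} P.~M.~Zamfir, Limiting dynamics for spherical models of spin
glasses with magnetic field, arXiv:0806.3519.
\bibitem{DS} A.~Dembo, E.~Subag, Dynamics for spherical spin glasses: Gibbs
distributed initial conditions, arXiv:2503.23342.
\bibitem{BJ} G.~Ben Arous, A.~Jagannath, Shattering versus metastability in
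spin glasses, Comm.\ Pure Appl.\ Math.\ {\bf77} (2024).
\bibitem{AMS} A.~El Alaoui, A.~Montanari, M.~Sellke, Shattering in pure
spherical spin glasses, arXiv:2307.04659.
\bibitem{Dandi} Y.~Dandi, D.~Gamarnik, F.~Pernice, L.~Zdeborov\'a, Sequential
dynamics in Ising spin glasses, arXiv:2506.09877.
\bibitem{CSV} Z.~Chen, D.~\v Stefankovi\v c, E.~Vigoda, Spectral independence
and local-to-global techniques for optimal mixing of Markov chains,
arXiv:2307.13826.
\bibitem{CB} C.~Cammarota, G.~Biroli, Ideal glass transitions by random
pinning, arXiv:1106.5513; see also arXiv:1210.8399.
\bibitem{Kang} H.~Kang, N.~I.~Levi, C.~E.~Wegner, D.~J.~Korchinski, M.~Wyart,
Sampling data with chains of forward-backward diffusion steps,
arXiv:2605.27006.
\bibitem{AT} J.~R.~L.~de Almeida, D.~J.~Thouless, J.~Phys.\ A {\bf11} (1978)
983.
\bibitem{CS} A.~Crisanti, H.-J.~Sommers, Z.~Phys.\ B {\bf87} (1992) 341.
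\bibitem{GS} W.~G\"otze, L.~Sj\"ogren, J.~Math.\ Anal.\ Appl.\ {\bf195} (1995)
230.
\bibitem{Talagrand} M.~Talagrand, Free energy of the spherical mean field
model, Probab.\ Theory Relat.\ Fields {\bf134} (2006) 339.
\bibitem{Chen} W.-K.~Chen, The Aizenman--Sims--Starr scheme and Parisi formula
for mixed $p$-spin spherical models, Electron.\ J.~Probab.\ {\bf18} (2013).
\bibitem{Subag} E.~Subag, Free energy landscapes in spherical spin glasses,
Duke Math.~J.\ {\bf173} (2024).
\bibitem{ACO} D.~Achlioptas, A.~Coja-Oghlan, Algorithmic barriers from phase
transitions, FOCS (2008).
\bibitem{Fyodorov} Y.~V.~Fyodorov, High-dimensional random fields and random
matrix theory, Markov Process.\ Related Fields {\bf21} (2015).
\bibitem{BCNS} D.~Belius, J.~\v Cern\'y, S.~Nakajima, M.~A.~Schmidt,
J.~Stat.\ Phys.\ {\bf186} (2022) 12.
\bibitem{Chatterjee} S.~Chatterjee, Stein's method for concentration
inequalities, Probab.\ Theory Relat.\ Fields {\bf138} (2007) 305.
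\bibitem{Lopatto} P.~Lopatto, Replica symmetry up to the de Almeida--Thouless
line in the Sherrington--Kirkpatrick model, arXiv:2604.11921.
\end{thebibliography}

\end{document}
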